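\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3.5cm,bottom=3.5cm,left=4cm,right=4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Fq}{\mathbb{F}_q}

\title{\textbf{A Short Proof of the Micheli--Neri Bound for Permutation Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Micheli and Neri that
turns a linear block code into a lower bound for permutation codes. The proof
consists of one inequality, summed over a hyperplane. It needs no parity check
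matrix and no linear independence, and it applies equally to nonlinear codes.
As a by-product, the same inequality improves the Gilbert--Varshamov bound for
permutation codes by an exponential factor, for infinitely many lengths and
every fixed relative distance between $0$ and $1/2$.
\end{abstract}

\section{Introduction}

Permutation codes are studied both as combinatorial objects and as a tool for
transmitting data over power lines \cite{ch04}. The basic quantity is $M(n,d)$,
the largest number of permutations of $n$ symbols any two of which differ in at
least $d$ positions. The classical lower bound is that of Gilbert and
Varshamov, and asymptotic improvements were found in
\cite{ga13,ta13,ji16,wa17,ki21}. In particular, \cite{ji16,wa17} show that
$M(n,d)\geq n!/p^{d-2}$ for primes $p\geq n$ and $2<d\leq n$. Micheli and Neri
\cite[Theorem 3.1]{mn19} extended this to a bound that takes as input any linear
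code whose dual contains a word of full weight. Their argument, the only one we
know for the general theorem, sorts an auxiliary set of permutations by their
syndromes with respect to a normalized parity check matrix.

Here we obtain the full theorem from a single count. We keep the labelling of
the symbols by field elements from \cite{mn19}, and we use two older ideas. The
first is the Bassalygo--Elias method of averaging over the translates of a code
\cite{ba65}; see \cite[Section 2]{ak26} for recent extensions. Averaging inside
a hyperplane is the analogue of the refinement for binary codes of even weight
that is attributed to van Pul \cite{vp82}. The second is that splitting the
symbols of a word into distinct new symbols cannot decrease distances. It is
used to build permutation codes in \cite{ch04} and \cite[Section 4]{hm06}.

The paper is organized in the following way.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} contains
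the proof, which relies on no outside result. The later sections are not needed
for it.

In Section \ref{sec:rs} we recover the two explicit bounds that \cite{mn19}
derives from MDS codes.

In Section \ref{sec:longer} we let the labelling depend on the position, which
gives a further bound.

Section \ref{sec:comparison} compares the proof and this bound with earlier
work, and Section \ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

This section contains only definitions. We write $[n]=\{1,\dots,n\}$, and $q$
denotes a prime power unless stated otherwise.

\subsection{Block codes}

The \textbf{Hamming distance} of two words of length $n$ is the number of
positions in which they differ. The \textbf{weight} of a vector is the number
of its nonzero entries. A set of words \textbf{has distance at least $d$} if any
two distinct members are at distance at least $d$. An
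\textbf{$[n,k,d]_q$ code} is a $k$-dimensional subspace $\C\subseteq\Fq^n$ of
distance at least $d$. Its \textbf{dual} $\C^\perp$ consists of the vectors $v$
such that $\langle c,v\rangle=\sum_i c_iv_i$ vanishes for all $c\in\C$.

\subsection{Permutation codes}

We regard $\sigma\in\Sn$ as the word $(\sigma(1),\dots,\sigma(n))$. For
$A\subseteq\Sn$, let $M(A,d)$ be the largest size of a subset of $A$ of distance
at least $d$. Thus $M(\emptyset,d)=0$ and $M(\Sn,d)=M(n,d)$. The map
$\sigma\mapsto\sigma\tau$ only reorders the positions, so it is an isometry.

Write $n=qs+r$ with $0\leq r<q$. Congruence modulo $q$ splits $[n]$ into $r$
classes of size $s+1$ and $q-r$ classes of size $s$, where $s=0$ is allowed.
Name the classes by the elements of $\Fq$, and let the \textbf{label} $L(j)$ be
the name of the class of $j$. The permutations that preserve labels form the
group
\[
\K=\{\kappa\in\Sn \mid L\circ\kappa=L\}
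  =(\mathcal S_{s+1})^r\times(\mathcal S_s)^{q-r},
\]
of order $(s+1)!^r\,s!^{q-r}$.

\section{Bounding Permutation Codes by Summing over Translates}\label{sec:main}

In this section we prove the main theorem of \cite{mn19}.

\begin{theorem}[{\cite[Theorem 3.1]{mn19}}]\label{thm:main}
Let $n=qs+r$ with $0\leq r<q$, and let
$\K=(\mathcal S_{s+1})^r\times(\mathcal S_s)^{q-r}$. Suppose that $\C$ is an
$[n,k,d]_q$ code and that $\C^\perp$ contains a vector $v$ of weight $n$. Then
\[
M(n,d)\geq\frac{n!\,M(\K,d)}{(s+1)!^r\,s!^{q-r}\,q^{n-k-1}}.
\]
\end{theorem}

\begin{proof}
Define $w:\Sn\to\Fq^n$ by $w(\sigma)_i=L(\sigma(i))/v_i$, and put
$m(x)=M(w^{-1}(x),d)$. Two permutations differ wherever their images differ. So
the fibres of $w$ over distinct points of a translate $x+\C$ are at distance at
least $d$ from each other, and taking an optimal code in each of them gives
\begin{equation}\label{eq:key}
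M(n,d)\geq\sum_{c\in\C}m(x+c).
\end{equation}
The hyperplane $X=\{x\in\Fq^n \mid \langle x,v\rangle=L(1)+\dots+L(n)\}$
contains every $w(\sigma)$, and $X+c=X$ for all $c\in\C$. Summing
\eqref{eq:key} over $x\in X$, we get
\[
q^{n-1}M(n,d)\;\geq\;q^k\sum_{x\in X}m(x)\;=\;q^k\,\frac{n!}{|\K|}\,M(\K,d).
\]
For the last equality, $w(\sigma)=w(\tau)$ means $L\circ\sigma\tau^{-1}=L$, so
the nonempty fibres are the $n!/|\K|$ cosets $\K\tau$, each isometric to $\K$.
\end{proof}

Linearity of $\C$ served only to write $|\C|=q^k$, and the shape of the fibres
mattered only in the last sentence. Hence the argument also proves the
following.

\begin{theorem}\label{thm:general}
Let $G$ be a finite abelian group, and let $\C\subseteq G^n$ be any set of
distance at least $d$. Given maps $L_1,\dots,L_n:[n]\to G$, define
$w:\Sn\to G^n$ by $w(\sigma)_i=L_i(\sigma(i))$. If
$w(\Sn)\subseteq X\subseteq G^n$ and $X+c=X$ for all $c\in\C$, then
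\[
M(n,d)\geq\frac{|\C|}{|X|}\sum_{x\in X}M(w^{-1}(x),d).
\]
\end{theorem}

\begin{proof}
Two permutations still differ wherever their images differ, so \eqref{eq:key}
holds. Sum it over $x\in X$.
\end{proof}

\begin{remark}
With $L_i=L$ and $X=\Fq^n$ we obtain \cite[Theorem 3.2]{mn19}: without the
hypothesis on the dual, Theorem \ref{thm:main} holds with $q^{n-k}$ in place of
$q^{n-k-1}$. We may also take the labels in an abelian group $G$ of any order
$q$, and let $X=\{x \mid \sum_i x_i=\sum_j L(j)\}$. Then the bound of Theorem
\ref{thm:main} holds, with $|\C|$ in place of $q^k$, for every $\C\subseteq G^n$
of distance at least $d$ whose words have coordinate sum zero.
\end{remark}

\section{Lower bounds using Reed--Solomon codes}\label{sec:rs}

In this section we deduce the explicit bounds of \cite{mn19}. There the vector
$v$ comes from the classification of the weights of MDS codes \cite{ez11}. For
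Reed--Solomon codes one can simply write it down.

\begin{corollary}[{cf.\ \cite[Theorems 4.6 and 4.9]{mn19}}]
If $2\leq d\leq n\leq q$, then $M(n,d)\geq n!/q^{d-2}$. If $4\leq d\leq q+1$,
then
\[
M(q+1,d)\geq\frac{(q+1)!}{2q^{d-2}}.
\]
\end{corollary}

\begin{proof}
Put $n=q+1$ in the second case. Choose $n$ distinct points of
$\Fq\cup\{\infty\}$, avoiding $\infty$ if $n\leq q$. Let $\mathcal D$ consist of
the evaluations at these points of the polynomials $f\in\Fq[z]$ of degree at
most $d-2$, where $f(\infty)$ is the coefficient of $z^{d-2}$. By
interpolation, any $d-1$ coordinates of a word of $\mathcal D$ can be prescribed
freely. Hence $\C=\mathcal D^\perp$ is an $[n,n-d+1,d]_q$ code.

If $n\leq q$, then $|\K|=1$, and $f=1$ gives a word of weight $n$ in
$\mathcal D$. If $n=q+1$, then $|\K|=2$, and an irreducible $f$ of degree
$d-2\geq2$ gives such a word. Apply Theorem \ref{thm:main} with $M(\K,d)\geq1$.
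\end{proof}

\section{A lower bound using longer codes}\label{sec:longer}

In this section we consider the range $q<n\leq2q$, which is treated in
\cite[Section 5]{mn19} with Almost MDS codes. Here $|\K|=2^{n-q}$, and the
factor $M(\K,d)/|\K|$ in Theorem \ref{thm:main} can be exponentially small.
Theorem \ref{thm:general} lets us avoid this loss, since it does not require the
fibres to be cosets. Let $D_t=t!\sum_{i=0}^t(-1)^i/i!$ be the number of
derangements of $t$ symbols, so that $t!/3\leq D_t\leq t!/2$ for $t\geq2$.

\begin{theorem}\label{thm:longer}
If $q<n\leq2q$ and an $[n,k,d]_q$ code exists, then
\[
M(n,d)\geq\frac{n!}{(q+1)\,q^{n-k}}.
\]
\end{theorem}

\begin{proof}
Let $L_i=L\circ\pi_i$, where $\pi_1,\dots,\pi_n\in\Sn$ are independent and
uniformly random, and define $w$ as in Theorem \ref{thm:general}. Exactly
$n-q\leq n/2$ unordered pairs of symbols share a label. So for $a\neq b$ the
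event $L_i(a)=L_i(b)$ has probability $(n-q)/\binom n2\leq1/(n-1)$. By
independence, two permutations at distance $t$ have the same image with
probability at most $(n-1)^{-t}$.

Fix $\sigma$. No permutation is at distance $1$ from it, and for $t\geq 2$ there
are $\binom ntD_t\leq\frac12n(n-1)^{t-1}$ at distance $t$. The expected size of
the fibre containing $\sigma$ is therefore at most
\[
1+\sum_{t=2}^n\frac{n}{2(n-1)}=1+\frac n2\leq q+1.
\]
Summing over $\sigma$, we find a choice of the $\pi_i$ for which
$\sum_x|w^{-1}(x)|^2\leq(q+1)\,n!$. By the Cauchy--Schwarz inequality, at least
$n!/(q+1)$ fibres are then nonempty. Each contributes at least $1$ to the sum in
Theorem \ref{thm:general}, which we apply with $X=\Fq^n$.
\end{proof}

\section{Comparison with the previous proof and bounds}\label{sec:comparison}

We first compare the two proofs of Theorem \ref{thm:main}. The one in
\cite{mn19} has four steps.
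\begin{enumerate}
\item A lemma on equivalent codes provides a parity check matrix whose first
row is $(1,\dots,1)$.
\item A code in $\K$ and a system of coset representatives define an auxiliary
subset of $\Sn$, on which a syndrome map is introduced.
\item Each fibre of that map is shown to have distance at least $d$. Two close
permutations in a fibre give a relation among fewer than $d$ columns. Linear
independence turns the relation into congruences, the congruences place the
permutations in one coset, and the auxiliary set forces them to coincide.
\item The possible syndromes are counted and a large fibre is selected.
\end{enumerate}
Our proof applies the distance of $\C$ directly to the words $w(\sigma)$. This
removes the matrix, the auxiliary set and the syndrome map. The third step,
which is the bulk of the original argument, gives way to the observation that
$w$ does not increase distances. All that remains of the first step is the
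division by $v_i$, and a sum replaces the fourth. For linear $\C$ the permutation
codes behind \eqref{eq:key} are of the same kind as those in \cite{mn19}. The
gain is in the derivation, and in the fewer hypotheses it needs.

We now compare Theorem \ref{thm:longer} with the Gilbert--Varshamov bound
\[
B_{\mathrm{gv}}(n,d)=\frac{n!}{\sum_{t=0}^{d-1}\binom ntD_t}.
\]
For fixed $d/n<1/2$, Tait, Vardy and Verstra\"ete \cite{ta13} improved it by a
factor linear in $n$, and Kim, Liu and Tran \cite{ki21} widened the range of
$d$. We use Goppa's construction \cite[Section 2.2]{st09}: if a smooth,
projective, absolutely irreducible curve of genus $g$ over $\Fq$ has more than
$n$ rational points, then for $1\leq d\leq n-g$ there is an $[n,k,d]_q$ code with
$n-k\leq d-1+g$.

\begin{proposition}\label{prop:gv}
Fix $0<b<1/2$. Let $n=2\ell^2-\ell$ and $d=\lceil bn\rceil$, where $\ell$ tends
to infinity through odd prime powers. Then
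\[
\frac{M(n,d)}{B_{\mathrm{gv}}(n,d)}\geq(2-2b)^{bn-o(n)}.
\]
\end{proposition}

\begin{proof}
Let $q=\ell^2$, so that $q<n\leq2q$. The polynomial $x^\ell+x$ is squarefree of
odd degree. Hence the smooth model of $y^2=x^\ell+x$ has genus $g=(\ell-1)/2$
and one rational point at infinity. For $x\in\Fq$ the trace $x^\ell+x$ lies in
$\mathbb F_\ell$, so it is a square in $\Fq$, and it vanishes for exactly $\ell$
values of $x$. The curve thus has $2q-\ell+1=n+1$ rational points.

For large $\ell$, Goppa's construction and Theorem \ref{thm:longer} give
$M(n,d)\geq n!/q^{d+g+1}$. Keeping only the term $t=d-1$ gives
$B_{\mathrm{gv}}(n,d)\leq3\,n!/(n-d)^{d-1}$. Therefore
\[
\frac{M(n,d)}{B_{\mathrm{gv}}(n,d)}
\geq\frac{1}{3q^{g+2}}\left(\frac{n-d}{q}\right)^{d-1}.
\]
The claim follows, since $(n-d)/q\to2-2b>1$ and $q^{g+2}=e^{o(n)}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The bound of Micheli and Neri follows by summing inequality \eqref{eq:key} over
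a hyperplane. The inequality uses nothing about the block code except its
distance, so it holds for nonlinear codes, for alphabets of any size, and for
labels that vary with the position (Theorem \ref{thm:general}). Varying the
labels leads to Theorem \ref{thm:longer} and to the exponential gain in
Proposition \ref{prop:gv}.

\end{document}
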